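\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\mes}{mes}

\title{On the Kon'kov--Shishkov blow-up conditions for higher order evolution inequalities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kon'kov and Shishkov found conditions of Keller--Osserman and Dini type on a convex function $f$ under which the problem
$$
	\partial_t^k u-\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,t,u)\ge f(|u|)
	\quad\mbox{in }\R^n\times(0,\infty),
	\qquad
	\partial_t^{k-1}u(x,0)\ge0,
$$
with $|a_\alpha(x,t,\zeta)|\le A|\zeta|^p$, has no non-trivial global weak solutions. We give a short self-contained proof of their theorems under the original hypotheses. It consists of one test function estimate, a downward induction, and a choice of stopping radii. It makes no distinction between $p\ge1$ and $p<1$.
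\end{abstract}

\section{Introduction}

This paper concerns the inequality
\begin{equation}
	\partial_t^k u-\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,t,u)\ge f(|u|)
	\quad\mbox{in }\R_+^{n+1}=\R^n\times(0,\infty)
	\label{ineq}
\end{equation}
with the Cauchy data
\begin{equation}
	\partial_t^i u(\cdot,0)=u_i\in L_{1,loc}(\R^n),
	\quad i=0,\ldots,k-1,
	\qquad u_{k-1}\ge0.
	\label{data}
\end{equation}
Here $k$, $m$, $n$ are positive integers and $\partial^\alpha$ acts on $x$. The following assumptions are in force throughout. The $a_\alpha$ are Carath\'eodory functions, and there are constants $A,p>0$ for which
$$
	|a_\alpha(x,t,\zeta)|\le A|\zeta|^p
	\quad\mbox{for a.e. }(x,t)\mbox{ and every }\zeta\in\R .
$$
The function $f:[0,\infty)\to[0,\infty)$ is non-decreasing and is positive on $(0,\infty)$. Both $f(\zeta)$ and $f(\zeta^{1/p})$ are convex.

We write $B_R=\{x\in\R^n:|x|<R\}$ and $Q(R,T)=B_R\times(0,T)$. By a \emph{global weak solution} of \eqref{ineq}, \eqref{data} we understand a function $u$ such that $u$, $|u|^p$, and $f(|u|)$ are integrable over every $Q(R,T)$ and
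\begin{multline}
	\int_{\R_+^{n+1}}f(|u|)\varphi\,dx\,dt
	+\sum_{i=0}^{k-1}(-1)^i\int_{\R^n}u_{k-1-i}(x)\,\partial_t^i\varphi(x,0)\,dx
	\\
	\le
	\int_{\R_+^{n+1}}\Big((-1)^k u\,\partial_t^k\varphi
	-(-1)^m\sum_{|\alpha|=m}a_\alpha(x,t,u)\,\partial^\alpha\varphi\Big)\,dx\,dt
	\label{weak}
\end{multline}
whenever $0\le\varphi\in C_0^\infty(\R^{n+1})$. A solution is \emph{trivial} if it vanishes almost everywhere.

For power nonlinearities, non-existence theorems go back to Fujita~\cite{F} and Hayakawa~\cite{H} for the heat operator and to Kato~\cite{Kato} for the wave operator. Inequalities of higher order were treated by the test function method in~\cite{EGKP,MP}. For the heat equation with a convex source, Laister and Sier\.z\k{e}ga~\cite{LS} replaced the Fujita exponent by a necessary and sufficient condition of Dini type at zero.

Kon'kov and Shishkov~\cite{KS} proved that such a condition, together with conditions at infinity in the spirit of Keller~\cite{Keller} and Osserman~\cite{O}, excludes non-trivial solutions of the general problem \eqref{ineq}, \eqref{data}. To our knowledge, theirs is the only earlier proof in this generality. It rests on nine lemmas, eight of which come in pairs, one for $p\ge1$ and one for $p<1$, and it branches according to whether the time term or the space term dominates. Its last step starts from a fixed dyadic sequence of radii and extracts the runs on which a normalized energy decreases. The resulting sums are compared with integrals by means of a lower envelope of $f(\zeta)/\zeta^\gamma$, where $\gamma$ is the critical exponent. The later note~\cite{KSDini} on stationary inequalities uses the same last step and quotes the required a priori estimate from~\cite{KSKO}.

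Another route to Dini conditions is due to Ebert, Girardi, and Reissig~\cite{EGR} and to Girardi~\cite{G}, who build on~\cite{IS}. They consider linear operators and integrate an ordinary differential inequality. That argument uses the monotonicity of $f(\zeta)/\zeta^\gamma$, which is not assumed in~\cite{KS} and cannot be arranged by passing to a minorant of $f$ (see Example~\ref{Elac}).

Our purpose is to give a simpler proof of all four theorems of~\cite{KS}. The idea is to prescribe a dyadic sequence of \emph{values} of $|u|$ and to fit the cylinders to these values. For large values, the Keller--Osserman conditions say that the gaps between the cylinders are summable, and the a priori estimate follows by a short induction. For small values, we stop at the last radius at which the normalized energy reaches the given level. The annuli obtained in this way are automatically disjoint, and each of them bounds one dyadic piece of the Dini integral. None of the case distinctions above is needed, and the only tool is Jensen's inequality.

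We take several ingredients from~\cite{KS}: the combination of a cut-off estimate with Jensen's inequality, the critical family of cylinders, and the plan of first showing that the normalized energy tends to zero and then bounding the Dini integral by a convergent integral in the energy variable. What is new is how the two steps of this plan are carried out. The devices are familiar from elsewhere. Nested domains with increasing levels are used in De Giorgi's iteration, and last crossing points are used in F.~Riesz's rising sun lemma and other stopping time arguments.

Section~\ref{main} states the theorems and gives two examples. Section~\ref{prelim} contains the cut-off estimate and the a priori estimate. The theorems are deduced from these two lemmas in Section~\ref{proofs}.

\section{Main results}\label{main}

The next four statements are Theorems~1--4 of Kon'kov and Shishkov~\cite{KS}. All of them involve the conditions
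\begin{equation}
	\int_1^\infty\left(\frac{\zeta}{f(\zeta)}\right)^{1/k}\frac{d\zeta}{\zeta}<\infty,
	\qquad
	\int_1^\infty\left(\frac{\zeta^p}{f(\zeta)}\right)^{1/m}\frac{d\zeta}{\zeta}<\infty.
	\label{KO}
\end{equation}

\begin{theorem}\label{T1}
If \eqref{KO} holds and $n\le m(1-1/k)$, then \eqref{ineq}, \eqref{data} has no non-trivial global weak solution.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that \eqref{KO} holds, $n>m(1-1/k)$, and $p>1-m/n$. If
\begin{equation}
	\int_0^1\frac{f(\zeta)}{\zeta^{1+\gamma}}\,d\zeta=\infty,
	\qquad\mbox{where}\quad
	\gamma=\frac{np+m/k}{n-m(1-1/k)},
	\label{Dini}
\end{equation}
then \eqref{ineq}, \eqref{data} has no non-trivial global weak solution.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that \eqref{KO} holds, $n>m(1-1/k)$, and $p\le1-m/n$. If $f(\zeta)/\zeta^\mu\to\infty$ as $\zeta\to+0$ for some $\mu<p/(1-m/n)$, then \eqref{ineq}, \eqref{data} has no non-trivial global weak solution.
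\end{theorem}

\begin{theorem}\label{T4}
If \eqref{KO} holds and $f(0)>0$, then \eqref{ineq}, \eqref{data} has no global weak solution at all.
\end{theorem}

\begin{example}
For $f(\zeta)=\zeta^\lambda$, conditions \eqref{KO} and \eqref{Dini} together read $\max\{1,p\}<\lambda\le\gamma$. For $k=1$ we have $\gamma=p+m/n$, which is the exponent of~\cite{EGKP}. For the wave operator with $n\ge2$ we have Kato's exponent $\gamma=(n+1)/(n-1)$. The sharpness of the hypotheses is discussed in~\cite{KS}.
\end{example}

\begin{example}\label{Elac}
Let $k=p=1$ and $m=n=2$, so that $\gamma=2$. Put $z_j=2^{-j^2}$, $Z=\{z_j:j\ge1\}\cup[1,\infty)$, and
$$
	f(\zeta)=\sup_{z\in Z}\,(2z\zeta-z^2).
$$
This function is convex, non-decreasing, positive for $\zeta>0$, and equal to $\zeta^2$ on $Z$. Hence \eqref{KO} holds, and each interval $(z_j,2z_j)$ contributes at least $3/8$ to the integral in \eqref{Dini}. So Theorem~\ref{T2} applies.

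On the other hand, $f(z_j/2)\le z_jz_{j+1}$. If $h\ge0$ is non-decreasing and $\zeta^2h(\zeta)\le f(\zeta)$, then $h\le2^{1-2j}$ on $(z_{j+1}/2,z_j/2)$, an interval of logarithmic length $(2j+1)\log2$. Thus no such minorant $\zeta^2h(\zeta)$ satisfies \eqref{Dini}.
\end{example}

\section{Preliminary and auxiliary statements}\label{prelim}

From here on, $u$ is a global weak solution of \eqref{ineq}, \eqref{data}, and
$$
	E(G)=\int_G f(|u|)\,dx\,dt,
	\qquad G\subset\R_+^{n+1}.
$$
The letters $C$, $C_0$, $C_1$ stand for positive constants determined by $A$, $k$, $m$, $n$, $p$. The value of $C$ may change from line to line.

\begin{lemma}\label{L1}
Let $R,T,\rho,\tau,s>0$, $Q=Q(R,T)$, and $Q'=Q(R+\rho,T+\tau)$. Let $G$ be either $Q'$ or $Q'\setminus Q$. If $E(G)<f(s)\mes G$, then
$$
	E(Q)\le C_0\left(\frac{s}{\tau^k}+\frac{s^p}{\rho^m}\right)\mes G .
$$
\end{lemma}

\begin{proof}
Fix a smooth non-increasing function $\eta$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and use
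$$
	\varphi(x,t)=\eta\left(\frac{|x|-R}{\rho}\right)\eta\left(\frac{|t|-T}{\tau}\right)
$$
in \eqref{weak}. Since $\varphi$ does not depend on $t$ near $t=0$, the initial terms reduce to $\int u_{k-1}\varphi(x,0)\,dx\ge0$. We have $\varphi=1$ on $Q$, and in $\R_+^{n+1}$ the derivatives of $\varphi$ vanish outside $Q'\setminus Q\subset G$. Moreover, $|\partial_t^k\varphi|\le C\tau^{-k}$, and $|\partial^\alpha\varphi|\le C\rho^{-m}$ for $|\alpha|=m$ because the first factor is constant for $|x|\le\rho/2$. Hence
\begin{equation}
	E(Q)\le\frac{C}{\tau^k}\int_G|u|\,dx\,dt+\frac{C}{\rho^m}\int_G|u|^p\,dx\,dt .
	\label{cut}
\end{equation}
Let $M_1$ and $M_p$ be the mean values of $|u|$ and $|u|^p$ over $G$. By Jensen's inequality for $f(\zeta)$ and $f(\zeta^{1/p})$, both $f(M_1)$ and $f(M_p^{1/p})$ are at most $E(G)/\mes G<f(s)$. As $f$ is non-decreasing, $M_1<s$ and $M_p<s^p$. Substituting these bounds in \eqref{cut} proves the lemma.
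\end{proof}

\begin{lemma}\label{L2}
Let \eqref{KO} hold. For every $s>0$ there is $L>0$ such that
\begin{equation}
	E(Q(R,T))\le CR^nT\left(\frac{s}{T^k}+\frac{s^p}{R^m}\right)
	\quad\mbox{for all }R,T\ge L .
	\label{apriori}
\end{equation}
The constant $C$ does not depend on $s$.
\end{lemma}

\begin{proof}
Choose $K$ so large that $2^{n+1}C_0(2K^{-k}+2^pK^{-m})<1$. For $j=0,1,\ldots$ put
$$
	s_j=2^js,
	\qquad
	\delta_j=K\left(\frac{s_j}{f(s_j)}\right)^{1/k}+K\left(\frac{s_j^p}{f(s_j)}\right)^{1/m}.
$$
Since $f$ is non-decreasing, $\delta_j$ is at most a constant times the sum of the two integrals in \eqref{KO} taken over $(s_j/2,s_j)$. Therefore $L=\sum_j\delta_j$ is finite. In particular, $f(s_j)\to\infty$.

Let $R,T\ge L$, $V=\mes Q(R,T)$, and $Q_j=Q(R+d_j,T+d_j)$, where $d_j=\sum_{i<j}\delta_i$. These cylinders lie between $Q(R,T)$ and $Q(2R,2T)$, so $V\le\mes Q_j\le2^{n+1}V$. We claim that
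\begin{equation}
	E(Q_j)<f(s_j)V
	\quad\mbox{for all }j\ge0 .
	\label{ind}
\end{equation}
This is true for all large $j$, since $E(Q_j)\le E(Q(2R,2T))<\infty$. If it is true for $j+1$, then Lemma~\ref{L1} with $G=Q_{j+1}$, $\rho=\tau=\delta_j$, and the level $s_{j+1}=2s_j$ gives
$$
	E(Q_j)
	\le2^{n+1}C_0\left(\frac{2s_j}{\delta_j^k}+\frac{2^ps_j^p}{\delta_j^m}\right)V
	\le2^{n+1}C_0\left(\frac{2}{K^k}+\frac{2^p}{K^m}\right)f(s_j)V
	<f(s_j)V .
$$
So \eqref{ind} follows by downward induction.

For $j=0$, it says that $E(G)<f(s)\mes G$ for every cylinder $G=Q(R,T)$ with $R,T\ge L$. In particular, this holds for $G=Q(2R,2T)$, and Lemma~\ref{L1} with $\rho=R$, $\tau=T$ yields \eqref{apriori}.
\end{proof}

\section{Proof of Theorems~\ref{T1}--\ref{T4}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $T=R^{m/k}$ in \eqref{apriori}. For every $s>0$ and all sufficiently large $R$,
$$
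	E(Q(R,R^{m/k}))\le CR^{\,n-m(1-1/k)}(s+s^p)\le C(s+s^p).
$$
Letting $R\to\infty$ and then $s\to0$, we get $E(\R_+^{n+1})=0$. Hence $u=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $q=\max\{1,p\}$, $\beta=(\gamma-p)/m$, and $\nu=(\gamma-1)/k$. The definition of $\gamma$ gives $n\beta+\nu=\gamma$ and $\gamma>p$, while $p>1-m/n$ gives $\gamma>1$. Thus $\beta,\nu>0$ and $\gamma>q$. Let
$$
	P_r=Q(r^\beta,r^\nu),
	\qquad
	w(r)=E(P_r)^{1/q},
	\qquad r>0 .
$$
The function $w$ is continuous and non-decreasing. For $R=r^\beta$ and $T=r^\nu$ we have
$$
	R^nT=r^\gamma,
	\qquad
	R^nT\left(\frac{s}{T^k}+\frac{s^p}{R^m}\right)=sr+(sr)^p .
$$
By Lemma~\ref{L2}, therefore, $w^q(r)\le C(s+s^p)r^q$ for every $s>0$ and all sufficiently large $r$. This means that
\begin{equation}
	w(r)/r\to0\quad\mbox{as }r\to\infty .
	\label{sub}
\end{equation}
Next, $\mes(P_{2r}\setminus P_r)=\sigma r^\gamma$ with $\sigma=(2^\gamma-1)\mes B_1$. Lemma~\ref{L1} with $G=P_{2r}\setminus P_r$, $\rho=(2^\beta-1)r^\beta$, and $\tau=(2^\nu-1)r^\nu$ shows that, for all $r,s>0$,
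\begin{equation}
	w^q(r)>C_1\big(sr+(sr)^p\big)
	\quad\Longrightarrow\quad
	w^q(2r)-w^q(r)\ge\sigma r^\gamma f(s).
	\label{gain}
\end{equation}

Suppose that $u$ is non-trivial, and fix $r_*$ with $w_*=w(r_*)>0$. For $j=0,1,\ldots$ put
$$
	\lambda_j=2^{-j}w_*/r_*,
	\qquad
	r_j=\max\{r\ge r_*: w(r)\ge\lambda_jr\}.
$$
The maximum exists, because the set is closed, contains $r_*$, and is bounded by \eqref{sub}. We have
\begin{equation}
	w(r_j)=\lambda_jr_j,
	\qquad
	w(2r_j)<2w(r_j),
	\qquad
	r_{j+1}\ge2r_j .
	\label{stop}
\end{equation}
The first two relations follow from the maximality of $r_j$ and the continuity of $w$. The third holds because $w(2r_j)\ge w(r_j)=\lambda_{j+1}\cdot2r_j$.

Since $q\ge1$ and $q\ge p$, there is $\varepsilon>0$ such that $y^q>C_1(\varepsilon y+(\varepsilon y)^p)$ for all $y\ge w_*$. Put $s_j=\varepsilon\lambda_j$. Then $s_jr_j=\varepsilon w(r_j)$ and $w(r_j)\ge w_*$, so \eqref{gain} applies with $r=r_j$, $s=s_j$. Together with the second relation in \eqref{stop}, it gives
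$$
	\sigma\varepsilon^\gamma\,\frac{f(s_j)}{s_j^\gamma}
	\le\frac{w^q(2r_j)-w^q(r_j)}{w^\gamma(r_j)}
	\le2^\gamma q\int_{w(r_j)}^{w(2r_j)}y^{q-\gamma-1}\,dy .
$$
By the third relation in \eqref{stop}, the intervals $(w(r_j),w(2r_j))$ are disjoint subsets of $(w_*,\infty)$. As $\gamma>q$, the series $\sum_jf(s_j)/s_j^\gamma$ converges. Finally, $s_{j+1}=s_j/2$ and $f$ is non-decreasing, so
$$
	\int_0^{s_0}\frac{f(\zeta)}{\zeta^{1+\gamma}}\,d\zeta
	=\sum_{j=0}^\infty\int_{s_j/2}^{s_j}\frac{f(\zeta)}{\zeta^{1+\gamma}}\,d\zeta
	\le2^\gamma\sum_{j=0}^\infty\frac{f(s_j)}{s_j^\gamma}<\infty,
$$
contrary to \eqref{Dini}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T3} and~\ref{T4}]
The hypotheses of Theorem~\ref{T3} force $f(0)>0$. Indeed, they give $\mu<1$. If $f(0)=0$, then convexity yields $f(\zeta)\le f(1)\zeta$ on $[0,1]$, so $f(\zeta)/\zeta^\mu\to0$ as $\zeta\to+0$, which is excluded. Hence it is enough to prove Theorem~\ref{T4}.

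Let $u$ be any global weak solution. By \eqref{apriori} with $s=1$ and $T=R$,
$$
	f(0)\le\frac{E(Q(R,R))}{\mes Q(R,R)}\le C\big(R^{-k}+R^{-m}\big)
$$
for all sufficiently large $R$. This is impossible if $f(0)>0$.
\end{proof}

\begin{remark}
The condition $u_{k-1}\ge0$ may be replaced by
$$
	U(r)=\int_{B_r}u_{k-1}\,dx\ge0
	\quad\mbox{for all }r\ge R_0,
$$
with some $R_0>0$. This is observed in~\cite[Remark~3]{KS} under the additional assumption that $U$ is non-decreasing for large $r$. The sign of $u_{k-1}$ was used only in Lemma~\ref{L1}, where for $R\ge R_0$ Fubini's theorem gives
$$
	\int_{\R^n}u_{k-1}(x)\varphi(x,0)\,dx=-\int_0^1\eta'(\theta)\,U(R+\theta\rho)\,d\theta\ge0 .
$$
It remains to replace $L$ by $\max\{L,R_0\}$ in Lemma~\ref{L2} and to choose $r_*$ with $r_*^\beta\ge R_0$ in the proof of Theorem~\ref{T2}.
\end{remark}

\end{document}
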